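\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\N{\mathbf N}
\newcommand\Z{\mathbf Z}
\newcommand\R{\mathbf R}
\newcommand\Rbar{\overline{\mathbf R}}
\newcommand\Min{\ensuremath{\mathsf{Min}}}
\newcommand\Max{\ensuremath{\mathsf{Max}}}
\newcommand\G{\mathcal G}
\newcommand\B{\mathcal B}
\newcommand\Val{\mathsf{Val}}
\newcommand\nxt{\mathsf{next}}
\newcommand\Sw{\mathsf S}
\newcommand\Iw{\mathsf I}
\newcommand\up{\mathsf{up}}
\newcommand\down{\mathsf{down}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tri}{tri}

\title{One-Clock Priced Timed Games Are EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
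\maketitle

\begin{abstract}
In a priced timed game, one player tries to reach a target in a timed
automaton as cheaply as possible, paying both for transitions and for
the time spent in locations, while an opponent tries to prevent this.
We show that the value problem for games with one clock is
EXPTIME-complete. The upper bound holds for arbitrary (positive and
negative) prices written in binary, with resets, and with no bound on
the clock. The best known algorithm was doubly exponential and needed a
bounded clock. The lower bound, which was PSPACE, holds already for
\emph{simple} priced timed games with non-negative prices, even if all
prices are written in unary or, alternatively, if only five price-rates
are used. In particular, and contrary to a published claim, simple
priced timed games cannot be solved in pseudo-polynomial time.
\end{abstract}

\section{Introduction}

A controller for a real-time system must meet its goal whatever the
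environment does, and it should consume few resources on the way.
\emph{Priced timed games} (PTGs) are the standard model for this task.
Two players, \Min{} and \Max{}, share the locations of a timed
automaton. The owner of the current location picks a delay and then a
transition. The delay is charged at the price-rate of the location, and
the transition has a price of its own. The \emph{value} of a
configuration is the infimum of the costs at which \Min{} can force a
visit to a final location. The \emph{value problem} asks whether it is
at most a given threshold.

This paper is about games with one clock. The most basic of them are
the \emph{simple} PTGs (SPTGs), in which the clock is never reset and
the only constraint is that it stays in $[0,1]$. Even these games can do
arithmetic. Write $t$ for the time that remains. Suppose that \Max{} may
wait in a location of rate $0$, after which \Min{} must choose at once
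between the final costs $a+t$ and $b-t$. If $0\le b-a\le 2$, the value
at clock value $0$ is
\[
\max_{0\le t\le 1}\min(a+t,\;b-t)=\frac{a+b}{2}\,.
\]
Thus choices compute minima and maxima, and waiting computes averages.
We will see that a cycle of locations can repeat such operations
exponentially often within one time unit.

\paragraph{Related work.}
The value problem is undecidable with two clocks, even for non-negative
prices~\cite{GOV25}. With one clock and non-negative prices, it was
shown decidable by Bouyer, Larsen, Markey and Rasmussen~\cite{BLMR06}.
Exponential-time algorithms are due to Rutkowski~\cite{Rut11} and to
Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13}. Brihaye, Geeraerts,
Haddad, Lefaucheux and Monmege~\cite{BGHLM15} solved SPTGs with
\emph{arbitrary} prices in exponential time, and with them the games in
which no cycle contains a reset. The journal version~\cite{BGHLM22} of
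their paper admits some cycles with resets, and states a
pseudo-polynomial time bound. Monmege, Parreaux and
Reynier~\cite{MPR25} then proved decidability for all one-clock PTGs
whose clock is bounded. Their algorithm takes exponential time for
unary prices, hence doubly exponential time for binary prices. The best
known lower bound is PSPACE-hardness, by Fearnley, Ibsen-Jensen and
Savani~\cite{FIS20}, who also show that acyclic games with non-negative
prices are in PSPACE. Their reduction uses prices written in binary.

\paragraph{Contributions.}
We close the gap between PSPACE and doubly exponential time from both
sides. First, the value functions of \emph{every} one-clock PTG can be
computed in exponential time (Theorem~\ref{thm:upper}). Second, the
value problem is EXPTIME-hard for SPTGs with non-negative prices, both
for unary prices and for five price-rates (Theorem~\ref{thm:lower}).
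These two restrictions cannot be combined: SPTGs with unary prices and a
fixed number of rates are solvable in polynomial time
(Proposition~\ref{prop:few}).

The unary lower bound contradicts the pseudo-polynomial bound
of~\cite{BGHLM22}. The conflict can be checked without the reduction,
since we exhibit acyclic SPTGs with polynomial prices and exponentially
many cutpoints (Corollary~\ref{cor:pseudo}). The exponential bound
of~\cite{BGHLM15} is not affected.

The auxiliary lemmas and side results are proved in the Appendix.

\section{Priced timed games: definitions and main results}

\paragraph{Notations and definitions.}
Let $\Rbar=\R\cup\{-\infty,+\infty\}$. A (one-clock) PTG $\G$ has a
finite set $L=L_\Min\uplus L_\Max\uplus L_f$ of \emph{locations}, those
of $L_f$ being \emph{final}. Some non-final locations may be
\emph{urgent}. It has a finite set $\Delta$ of \emph{transitions}
$(\ell,I,R,\ell')$, where $\ell\notin L_f$, the \emph{guard} $I$ is an
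interval with endpoints in $\N\cup\{+\infty\}$, and the Boolean $R$ tells
whether the clock is reset. A map $\pi$ gives an integer \emph{price} to
each transition and an integer \emph{rate} to each non-final location.
Each $\ell\in L_f$ has an affine function $\varphi_\ell$ with rational
coefficients. We let $n=|L|+|\Delta|$, and we let $\|\G\|\ge2$ be the
length of the binary encoding of $\G$.

Let $0=M_0<\dots<M_k$ list $0$ and the finite endpoints of the guards.
The \emph{regions} are the sets $\{M_i\}$, $(M_i,M_{i+1})$ and
$(M_k,+\infty)$. A \emph{configuration} is a pair
$(\ell,\nu)\in L\times\R_{\ge0}$. A \emph{move} from it consists of a
delay $t\ge0$, with $t=0$ if $\ell$ is urgent, and a transition
$\delta=(\ell,I,R,\ell')$ with $\nu+t\in I$. It costs
$t\pi(\ell)+\pi(\delta)$, and leads to $(\ell',0)$ if $\delta$ resets the
clock and to $(\ell',\nu+t)$ otherwise. A non-final configuration without
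moves is \emph{blocked}; this depends only on its location and region.

A play that reaches a final configuration $(\ell,\nu)$ costs the sum of
the costs of its moves plus the \emph{final cost}
$\varphi_\ell(\min(\nu,M_k))$. All other maximal plays cost $+\infty$.
This covers the model of~\cite{BGHLM15}, where all guards are bounded, as
well as the usual model with unbounded guards and no final costs.
Strategies map finite plays to moves. The \emph{upper value} of a
configuration is the infimum, over strategies of \Min{}, of the supremum,
over strategies of \Max{}, of the cost of the resulting play. The
\emph{lower value} is defined with the two quantifiers exchanged.

\paragraph{Properties of the value.}
For a map $X$ from configurations to $\Rbar$, define $\B X(s)$ as
follows. It is the final cost if $s$ is final, and $+\infty$ if $s$ is
blocked. Otherwise it is the infimum (if $s$ belongs to \Min{}) or the
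supremum (if $s$ belongs to \Max{}) of $c+X(s')$ over the moves from $s$,
where $c$ is the cost of the move and $s'$ its target. We often use the
Knaster--Tarski theorem: a monotone system $X=\B X$ has a greatest
solution, which dominates every \emph{subsolution} $X\le\B X$. The next
lemma is known for bounded clocks~\cite{BGHLM15,MPR25}; see
Appendix~\ref{app:basic} for a proof.

\begin{lemma}\label{lem:gfp}
The upper and lower values are equal. Their common value $\Val$ is the
greatest fixed point of $\B$.
\end{lemma}

The \emph{value problem} asks, given $\G$, a location $\ell$ and an
integer $c$, whether $\Val(\ell,0)\le c$.

\paragraph{Simple games and networks.}
An SPTG is a PTG without resets in which all guards are $[0,1]$. It is
convenient to study SPTGs as a function of the remaining time, and with
an arbitrary horizon. A \emph{network} has a horizon $T>0$ and finitely
many \emph{nodes}, which are leaves or gates. A \emph{leaf} carries a
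function $t\mapsto c+st$, with \emph{constant} $c\in\Rbar$ and
\emph{slope} $s$. A \emph{gate} $v$ belongs to \Min{} or to \Max{}, has at
least one weighted edge $v\xrightarrow{c}u$, and either is urgent or has
a rate $r_v$. The \emph{slopes of the network} are its rates and the
slopes of its leaves. The \emph{value} $V=(V_v)_v$ is the greatest family
of functions $[0,T]\to\Rbar$ that gives each leaf its function and
satisfies
\begin{equation}\label{eq:net}
V_v(t)=\inf_{0\le t'\le t}\ \min_{v\xrightarrow{c}u}\
\bigl(r_v(t-t')+c+V_u(t')\bigr)
\end{equation}
at the gates of \Min{}. The gates of \Max{} use $\sup$ and $\max$, and
urgent gates allow only $t'=t$. By Lemma~\ref{lem:gfp}, an SPTG is a
network of horizon $1$, with $\Val(\ell,\nu)=V_\ell(1-\nu)$. The
following facts are also proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:slopes}
Suppose that all slopes of a network lie in $[a,b]$.
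\begin{enumerate}
\item[(i)] Each $V_v$ is constantly $+\infty$, or constantly $-\infty$, or
finite with all difference quotients in $[a,b]$.
\item[(ii)] $V$ is unchanged if the urgent gates are made non-urgent, with
rate $b$ for those of \Min{} and rate $a$ for those of \Max{}.
\item[(iii)] If the equations are posed on $(0,T)$, with $0<t'\le t$
in~\eqref{eq:net}, their greatest solution is the restriction of $V$.
\end{enumerate}
\end{lemma}

\paragraph{Main results.}
The \emph{cutpoints} of a piecewise affine function are the points where
its slope changes.

\begin{theorem}\label{thm:upper}
Let $\G$ be a one-clock PTG. On every region, each function
$\Val(\ell,\cdot)$ is either infinite, or continuous and piecewise affine
with $2^{O(n)}$ cutpoints and rational coefficients. These functions can
be computed in time $\|\G\|^{n^{O(1)}}$, hence in exponential time.
\end{theorem}

\begin{theorem}\label{thm:lower}
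The value problem is EXPTIME-hard for SPTGs with non-negative prices and
rates, no urgent locations and zero final costs. This holds under either
of the following restrictions:
\begin{enumerate}
\item[(a)] all prices, all rates and the threshold are written in unary;
\item[(b)] the rates take at most five distinct values.
\end{enumerate}
\end{theorem}

The value problem is therefore EXPTIME-complete for every class between
these SPTGs and all one-clock PTGs. Section~\ref{sec:sweep} solves
networks, in a way that shows how the value depends on the constants of
the leaves. Section~\ref{sec:general} deduces Theorem~\ref{thm:upper}.
Section~\ref{sec:hard} proves Theorem~\ref{thm:lower} and can be read
independently of these two sections.

\section{Solving networks}\label{sec:sweep}

Fix a network with $N$ nodes and edges in total. We build a piecewise
affine family $Y$ by sweeping from $t=0$ to $t=T$, and we show that
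$Y=V$. The sweep, and the potential that bounds its length, are those of
Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13} for non-negative prices.
The proof below does not depend on signs.

\paragraph{Time zero.}
At $t=0$ the equations involve only the vector $y=V(0)$. This vector is
their greatest solution, because any solution becomes a subsolution of
the whole system when extended by $-\infty$ for $t>0$. Call an edge
$v\xrightarrow{c}u$ between finite nodes \emph{tight} if $y_v=c+y_u$.

In the graph of tight edges, \Min{} can force a visit to a leaf from every
finite gate. Indeed, let $S$ be the set of finite gates where she cannot.
Her gates in $S$ have all their tight edges in $S$, and the gates of
\Max{} in $S$ have some tight edge in $S$. Raising $y$ on $S$ by a small
constant thus gives a subsolution, so $S$ is empty.

It follows that $y$ is obtained by giving each gate either an infinite
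value or one edge, to be made tight, in such a way that the chosen edges
form no cycle. We enumerate these at most $2^N$ candidates and keep the
greatest one that solves the equations. By Lemma~\ref{lem:slopes}, the
nodes that are infinite at time $0$ keep that value, and edges to them
are never optimal for a finite gate. We delete these nodes and set
$Y(0)=y$.

\paragraph{One phase of the sweep.}
Suppose that $Y$ is defined up to time $\tau<T$. Let $H_\tau$ be the
graph of the edges that are tight for $Y(\tau)$. To it we add, for each
non-urgent gate $v$, an edge to a fresh leaf $\hat v$ of slope $r_v$,
which stands for waiting. We maintain two properties, both true at
$\tau=0$:
\begin{enumerate}
\item[(I1)] $Y_v(\tau)\le c+Y_u(\tau)$ for all edges $v\xrightarrow{c}u$
of \Min{}, and $Y_v(\tau)\ge c+Y_u(\tau)$ for all edges of \Max{};
\item[(I2)] in $H_\tau$, every gate has a successor, and from every gate
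\Min{} can force a visit to a leaf.
\end{enumerate}
We give each node of $H_\tau$ a \emph{label}
$\lambda(v)=(\sigma_v,\rho_v)$, treating the slopes $s$ in increasing
order. The leaves of slope $s$ get $(s,0)$. Then, in rounds
$j=1,2,\dots$ and until nothing changes, the label $(s,j)$ goes to the
unlabelled gates of \Min{} that have a labelled successor, and to the
unlabelled gates of \Max{} whose successors are all labelled. By (I2),
every gate gets a label. In the lexicographic order, and with $u$ ranging
over the successors of $v$ in $H_\tau$,
\begin{equation}\label{eq:label}
\lambda(v)=\min_u\lambda(u)+(0,1)\ \text{ for \Min},\qquad
\lambda(v)=\max_u\lambda(u)+(0,1)\ \text{ for \Max}.
\end{equation}
Let $\nxt(v)$ be a successor that attains this optimum. We extend each
$Y_v$ with slope $\sigma_v$, up to the first time $\tau'>\tau$ at which a
new edge becomes tight, or up to $\tau'=T$. The interval $[\tau,\tau']$ is
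a \emph{phase}. By~\eqref{eq:label} and the choice of $\tau'$, (I1) holds
throughout the phase.

Write $u\prec v$ if $\sigma_u>\sigma_v$, or if $\sigma_u=\sigma_v$ and
$\rho_u<\rho_v$. The next lemma gives (I2) at time $\tau'$: if \Min{}
follows $\nxt$, every step reaches a leaf or descends in $\prec$.

\begin{lemma}\label{lem:order}
Let $t\in(\tau,\tau']$ and let $v$ be a gate. Either $\nxt(v)=\hat v$, or
the edge to $\nxt(v)$ is tight at time $t$ and $\nxt(v)\prec v$. If $v$
belongs to \Max{}, each of its edges that is tight at time $t$ leads to a
node $u\prec v$.
\end{lemma}
\begin{proof}
The first claim holds because $\lambda(v)=\lambda(\nxt(v))+(0,1)$. For the
second, if the edge was not tight at $\tau$, then $Y_v-c-Y_u$ has
decreased to $0$, so $\sigma_u>\sigma_v$. If it was tight at $\tau$, then
$\sigma_u=\sigma_v$, and~\eqref{eq:label} gives $\rho_u<\rho_v$.
\end{proof}

\begin{proposition}\label{prop:sweep}
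The sweep reaches $T$ after at most $2^N$ phases, and $Y=V$.
\end{proposition}
\begin{proof}
\emph{Number of phases.} Let $\lambda$ and $\lambda'$ be the labellings of
two consecutive phases. They differ, since the edge that became tight
makes $\lambda$ violate~\eqref{eq:label}. Let $\mu$ be the least label
with $\lambda^{-1}(\mu)\ne\lambda'^{-1}(\mu)$. Take a gate $v$ in exactly
one of these sets, so that one of $\lambda(v),\lambda'(v)$ is $\mu$ and the
other is larger. Let $u=\nxt(v)$ in the earlier phase. It is still a
successor of $v$ in the later one.

If $v$ belongs to \Min{} and $\lambda(v)=\mu$, then $\lambda(u)<\mu$. Hence
$\lambda'(u)=\lambda(u)$ and $\lambda'(v)\le\mu$, a contradiction. If $v$
belongs to \Max{} and $\lambda'(v)=\mu$, then $\lambda'(u)+(0,1)\le\mu$.
Hence $\lambda(u)=\lambda'(u)$ and $\lambda(v)\le\mu$, a contradiction
again. So the gates of \Min{} can only gain the label $\mu$, and those of
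\Max{} can only lose it.

For each label, count the gates of \Min{} that carry it, minus those of
\Max{}. We have shown that this vector of counts increases
lexicographically from one phase to the next, so no labelling occurs
twice. A labelling is determined by the map $\nxt$, and there are at most
$\prod_v(\mathrm{outdegree}(v)+1)\le2^N$ such maps.

\emph{$Y$ is a solution, so $Y\le V$.} Consider a non-urgent gate $v$ of
\Min{}; the other cases are symmetric or simpler. By~\eqref{eq:label}, all
slopes of $Y_v$ are at most $r_v$. With (I1), this shows that $Y_v(t)$ is
at most every term in~\eqref{eq:net}. Now go back from $t$ for as long as
$\nxt(v)=\hat v$. We stop at a time $t'$, possibly $0$ or $t$, at which
some edge of $v$ is tight. The corresponding term equals $Y_v(t)$.

\emph{$V\le Y$.} Both families are continuous. Suppose that the maximum
$\delta$ of $V_v(t)-Y_v(t)$ over all $v$ and $t$ is positive. Let $t$ be
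the first time at which it is attained. Then $t>0$, so $t\in(\tau,\tau']$
for some phase. Among the nodes that attain $\delta$ at time $t$, let $v$
be $\prec$-minimal. It is a gate.
\begin{itemize}
\item Let $v$ belong to \Max{}. By continuity,
$V_v(t)=r_v(t-t')+c+V_u(t')$ for some $t'$ and some edge, whereas
$Y_v(t)\ge r_v(t-t')+c+Y_u(t')$. So $u$ attains $\delta$ at time $t'$, and
the inequality is an equality. Hence $t'=t$ and the edge is tight, which
gives $u\prec v$.
\item Let $v$ belong to \Min{}, with $\nxt(v)=u\ne\hat v$. Then
$V_u(t)\ge V_v(t)-c=Y_u(t)+\delta$, and $u\prec v$.
\item Let $v$ belong to \Min{}, with $\nxt(v)=\hat v$. Then
$V_v(\tau)\ge V_v(t)-r_v(t-\tau)=Y_v(\tau)+\delta$.
\end{itemize}
Each case contradicts the choice of $v$ or of $t$.
\end{proof}

\section{Solving general PTGs}\label{sec:general}

With negative prices, the number of resets that \Min{} needs cannot be
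bounded in advance~\cite{BGHLM15}. We therefore do not unfold the game.
We treat the values at the borders of the regions as unknowns, and find
them by binary search. After scaling all costs, we may assume that the
functions $\varphi_\ell$ have integer coefficients.

\paragraph{A fixed point in finite dimension.}
Each function $\Val(\ell,\cdot)$ is constant on $(M_k,+\infty)$, since the
same sequences of moves are available from all these configurations, at
the same costs. Let $d=|L|(k+2)=O(n^2)$. A vector $z\in\Rbar^d$ has a
coordinate $z_{\ell,i}$ for each configuration $(\ell,M_i)$, and a
coordinate $z_{\ell,\infty}$ for each set $\{\ell\}\times(M_k,+\infty)$.

For $i<k$, the network $\mathcal N_i(z)$ describes the region
$(M_i,M_{i+1})$. Its horizon is $M_{i+1}-M_i$ and its time is
$t=M_{i+1}-\nu$. A final location $\ell$ becomes the leaf
$\varphi_\ell(M_{i+1}-t)$, and a location that is blocked on the region
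becomes the leaf $+\infty$. Any other location $\ell$ becomes a gate with
the same owner, rate and urgency, and with the following edges.
\begin{itemize}
\item Each transition $\delta$ from $\ell$ to $\ell'$ whose guard contains
the region gives an edge of weight $\pi(\delta)$. It leads to the constant
leaf $z_{\ell',0}$ if $\delta$ resets the clock, and to $\ell'$ otherwise.
\item If $\ell$ is not urgent and $(\ell,M_{i+1})$ is not blocked, an edge of
weight $0$ leads to the leaf $z_{\ell,i+1}+\pi(\ell)t$.
\end{itemize}
Let $E(z)$ be the map on configurations given by the values of these
networks on the bounded open regions, and by $z$ elsewhere. Let
$F(z)\in\Rbar^d$ list the values of $\B E(z)$ at the $d$ coordinates. The
maps $E$ and $F$ are monotone. Lowering the value of a network by a real
$c\ge0$ gives a subsolution of the network in which some leaves are lowered
by $c$. Hence, subtracting $c$ from all coordinates,
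\begin{equation}\label{eq:nonexp}
F(z-c)\ge F(z)-c\qquad(c\ge0).
\end{equation}

\begin{lemma}\label{lem:reduce}
If $z^*$ is the greatest fixed point of $F$, then $\Val=E(z^*)$.
\end{lemma}
\begin{proof}
Let $X$ be a map such that $X$ and $\B X$ both agree with $z$ at the $d$
coordinates. From a configuration in $(M_i,M_{i+1})$, the moves that wait
until $M_{i+1}$ or later, if there are any, contribute
$\pi(\ell)t+\B X(\ell,M_{i+1})=\pi(\ell)t+z_{\ell,i+1}$ to $\B X$. So, on
this region, the equations $X=\B X$ are those of $\mathcal N_i(z)$ on the
open interval, to which Lemma~\ref{lem:slopes}(iii) applies.

Taking $X=E(z^*)$, we see that $E(z^*)$ is a fixed point of $\B$, so
$E(z^*)\le\Val$. Taking $X=\Val$, and for $z$ its values at the $d$
coordinates, we get $\Val\le E(z)$. Applying $\B$ gives $z\le F(z)$. Hence
$z\le z^*$ and $\Val\le E(z^*)$.
\end{proof}

A \emph{cell} is a subset of $\Rbar^d$ obtained by fixing some coordinates
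to $+\infty$ or $-\infty$, and by requiring the others to be real and to
satisfy finitely many strict or weak linear inequalities.

\begin{lemma}\label{lem:cells}
There is a bound $\beta_0=2^{O(n)}\|\G\|$ such that every $z$ lies in a
cell on which each coordinate of $F$ is an infinite constant or an affine
form, and all coefficients of the cell and of these forms are rationals
of at most $\beta_0$ bits. If the finite coordinates of $z$ are rational,
then $E(z)$ and $F(z)$ can be computed in time polynomial in $\beta_0$ and
in the length of $z$.
\end{lemma}
\begin{proof}
Each $\mathcal N_i(z)$ has $O(n)$ nodes and edges, and $z$ occurs only in
the constants of its leaves. Run the algorithm of Section~\ref{sec:sweep},
keeping $\tau$ and $Y(\tau)$ as affine forms in the finite coordinates of
$z$, over a common denominator. Initially their coefficients have
$O(\|\G\|)$ bits. The length of a phase is either $T-\tau$, or
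$(Y_v(\tau)-c-Y_u(\tau))/(\sigma_u-\sigma_v)$ for some edge. It is then
multiplied by slopes, which are integers independent of $z$. So each of
the $2^{O(n)}$ phases adds $O(\|\G\|)$ bits to the coefficients.

Next we compute $F(z)$. For a given transition, we optimise a piecewise
affine function of the firing time. Its optimum is the value or a
one-sided limit at the border of a region or of a phase, or else it is
infinite because of the sign of a rate on $(M_k,+\infty)$. So it suffices
to compare $2^{O(n)}$ further forms of the same kind.

The outcomes of all the comparisons made define a cell that contains $z$,
and the computation is the same on the whole cell.
\end{proof}

\paragraph{Computing the greatest fixed point.}
Nested binary search is a known way to find \emph{some} fixed point of a
monotone map on a grid~\cite{DQY}, and it has been applied to stochastic
games~\cite{EPRY20}. Thanks to~\eqref{eq:nonexp} and
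Lemma~\ref{lem:cells}, it finds here the \emph{greatest} fixed point,
exactly.

Number the coordinates from $1$ to $d$. For $a\in\Rbar^j$, let $G_j(a)$ be
the greatest $z\in\Rbar^d$ that starts with $a$ and satisfies
$z_i\le F_i(z)$ for all $i>j$. By the Knaster--Tarski theorem it exists,
and it satisfies these constraints with equality. Thus $G_d(a)=a$ and
$G_0=z^*$. For $j<d$ and fixed $a$, say that $y\in\Rbar$ \emph{passes} if
$y\le F_{j+1}(G_{j+1}(a,y))$.

\begin{lemma}\label{lem:search}
Let $\xi$ be coordinate $j+1$ of $G_j(a)$.
\begin{enumerate}
\item[(i)] No $y>\xi$ passes, $\xi$ passes, and $G_j(a)=G_{j+1}(a,\xi)$. If
$\xi$ is finite, every real $y\le\xi$ passes.
\item[(ii)] If the finite entries of $a$ are rationals of at most
$\beta\ge\beta_0$ bits, then $\xi$ is infinite or is a rational of
$d^{O(1)}\beta$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=G_j(a)$.

(i) If $y$ passes, then $G_{j+1}(a,y)$ meets the constraints that define
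$z$. So $G_{j+1}(a,y)\le z$, and $y\le\xi$. Conversely
$z\le G_{j+1}(a,\xi)$, so $\xi$ passes by monotonicity, and the two vectors
are equal. Now let $\xi$ be finite, and let $z'$ be obtained from $z$ by
subtracting $c\ge0$ from the last $d-j$ coordinates.
By~\eqref{eq:nonexp}, $F_i(z')\ge F_i(z-c)\ge z'_i$ for all $i>j$. Hence
$z'\le G_{j+1}(a,\xi-c)$, and $\xi-c$ passes.

(ii) Take the cell of $z$ given by Lemma~\ref{lem:cells}. Keep only its
points $z'$ that start with $a$ and satisfy $z'_i=F_i(z')$ for all $i>j$.
These are linear conditions on the finite coordinates. The vector $z$ is
the greatest element of the resulting set, hence of its closure. It is
therefore a vertex of this closed polyhedron, and Cramer's rule gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We compute $G_j(a)$ recursively. Let $\beta'=d^{O(1)}\beta$ be the bound of
Lemma~\ref{lem:search}(ii). Testing whether $y$ passes takes one recursive
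call and one evaluation of $F$. If $+\infty$ passes, then $\xi=+\infty$.
Otherwise, if $-2^{\beta'}$ does not pass, then $\xi=-\infty$. In the
remaining case, $O(\beta')$ bisection steps in $[-2^{\beta'},2^{\beta'}]$
place $\xi$ in an interval shorter than $2^{-2\beta'-1}$, from which
continued fractions recover it. We return $G_{j+1}(a,\xi)$.

The recursion has depth $d$, so all numbers have $d^{O(d)}\beta_0$ bits,
and $F$ is evaluated $(d^{O(d)}\beta_0)^{d}$ times. We thus obtain $z^*$,
and then $\Val=E(z^*)$, in time $\|\G\|^{n^{O(1)}}$. The shape of the value
functions is given by Proposition~\ref{prop:sweep}.
\end{proof}

Optimal strategies need not exist in the presence of
resets~\cite{BGHLM15}. Almost-optimal ones can be computed in exponential
time too (Appendix~\ref{app:strat}).

\begin{proposition}\label{prop:strat}
Suppose that all guards are bounded and that $\Val$ is finite on
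$L\times[0,M_k]$. Given a rational $\varepsilon>0$, one can compute in
exponential time, for each player, a strategy that guarantees
$\Val(\ell,0)$ up to $\varepsilon$ from every configuration $(\ell,0)$.
\end{proposition}

\section{SPTGs are EXPTIME-hard}\label{sec:hard}

We describe networks by equations. Urgent gates compute $\min$ and $\max$,
and edge weights add constants. A gate of rate $r$ with a single edge, of
weight $0$, computes
\[
\Sw_rf(t)=\sup_{0\le t'\le t}\bigl(f(t')+r(t-t')\bigr)
\qquad\text{or}\qquad
\Iw_rf(t)=\inf_{0\le t'\le t}\bigl(f(t')+r(t-t')\bigr),
\]
according to whether it belongs to \Max{} or to \Min{}. We identify a node
with its value function.

Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi~\cite{BKNPS19} proved
that it is EXPTIME-hard to iterate a program made of sums and maxima
exponentially often. They transferred this to Markov decision processes by
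replacing sums with averages, and we follow the same plan. We use their
result in the following form (Appendix~\ref{app:reg}). A \emph{register
map} is a map $\Phi\colon\R^d\to\R^d$ with coordinates $\Phi_i=U_i+U'_i$,
where each $U_i(x)$ and each $U'_i(x)$ is the minimum or the maximum of two
coordinates of $x$.

\begin{lemma}\label{lem:reg}
Fix a language in EXPTIME. From a word one can compute in polynomial time a
register map $\Phi$, a vector $x^0\in\{-1,0,1\}^d$ and an integer $h\ge1$ in
unary, such that for all $j\ge2^h$ the first two coordinates of
$\Phi^j(x^0)$ are $\chi$ and $-\chi$. Here $\chi=1$ if the word is in the
language, and $\chi=0$ otherwise.
\end{lemma}

Put $P=240\cdot2^h$ and $T=(9h+4)P$. Our network has horizon $T$ and
consists of two parts. An acyclic part generates waves of period $120$. A
cyclic part, driven by these waves, applies $\Phi$ once per period.

\paragraph{Generating waves.}
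The \emph{waves} are the finitely many functions
\[
w_{q,y}(t)=y-9\dist(t-q,120\Z),\qquad q\in\Z,\quad y\in\{9,18,\dots,540\}.
\]
A \emph{generator} is an acyclic network of horizon $T$ that has, for each
wave $w$, nodes $\underline w$ and $\overline w$ such that
$\underline w\le w\le\overline w$ on $[0,T]$, with equalities on
$[T-2P,T]$.

\begin{proposition}\label{prop:waves}
One can build, in time polynomial in $h$, a generator of each of the
following kinds.
\begin{enumerate}
\item[(a)] There are $O(h^2)$ nodes, all weights are $0$, all slopes are
integers of absolute value at most $h+9$, and all constants of leaves are
multiples of $2^h$ of absolute value $O(h^2)2^h$.
\item[(b)] All gates are urgent, all weights are in $\N$, and all leaves have
slope $\pm9$ and an integer constant.
\end{enumerate}
\end{proposition}

Kind (b) is the folding construction of~\cite{FIS20}, which needs weights
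at $h$ different scales. For kind (a) we use no weights. Instead we
\emph{delay} a wave slightly, which costs one unit of slope, and we combine
delayed copies into a wave of twice the frequency.

\begin{proof}
(b) Let $0\le q<120$ and $f_p(t)=9\dist(t-q,p\Z)$. Then
$f_p=\min(f_{2p},9p-f_{2p})$ and $-f_p=\max(-f_{2p},f_{2p}-9p)$. We start
from some $p=120\cdot2^j\ge2T$, for which $f_p$ and $-f_p$ are, on $[0,T]$,
the maximum and the minimum of the lines $\pm9(t-q)$. We go down to
$p=120$, and output $y-f_{120}$. This network is layered. We may therefore
add a large constant to all weights and compensate at the leaves, without
changing the output.

\medskip
(a) Let $K_0=h+9$ and $m=240K_0$. Let $\tri_p$ be the $p$-periodic function
equal to $t$ on $[-p/4,p/4]$ and to $p/2-t$ on $[p/4,3p/4]$. Note that
$-\tri_p(t)=\tri_p(t-p/2)$. All the functions that we generate below are
continuous and $P$-periodic on $\R$, and bounded by $K_0P$ in absolute
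value. Such a function $f$ is \emph{available from $\tau$} if some node $g$
equals $f$ on $[\tau,T]$.

\emph{Ignoring the past.} In this situation, the node
\begin{equation}\label{eq:cut}
\underline f=\min\bigl(g,\;K_0(t-\tau-P)\bigr)
\end{equation}
is at most $f$ on $[0,T]$, and it equals $f$ from $\tau+2P$ on. Dually,
$\overline f=\max(g,-K_0(t-\tau-P))$ is at least $f$ and equals $f$ from
$\tau+2P$ on. Define $\Sw^\infty_r$ and $\Iw^\infty_r$ like $\Sw_r$ and
$\Iw_r$, but with $t'$ ranging over $(-\infty,t]$. For $r\le0$, periodicity
shows that the supremum in $\Sw^\infty_rf(t)$ is attained in $[t-P,t]$.
Hence $\Sw_r\underline f=\Sw^\infty_rf$ from $\tau+3P$ on. So
$\Sw^\infty_rf$ for $r\le0$, and dually $\Iw^\infty_rf$ for $r\ge0$, are
available from $\tau+3P$.

\emph{The stages.} For $j=0,\dots,h$, with $p=P/2^j$ and $K=K_0-j$, we make
the $m$ functions
\[
K\tri_p(t-\theta),\qquad\theta\in(p/m)\Z,
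\]
available from $9jP$. This family, \emph{stage $j$}, is closed under
negation. On $[0,T]$, each function of stage $0$ is the maximum of $O(h)$
tents
\[
\min\bigl(K_0(t-\theta-iP),\;K_0(\theta+iP+P/2-t)\bigr),\qquad i\in\Z.
\]
The constants of these lines are multiples of $K_0P/m=2^h$, of absolute
value $O(K_0T)$.

To go from stage $j$ to stage $j+1$, pick two consecutive integers in
$[m/(4K),m/(2K)]$. For each of them, say $e$, put
\[
y=\frac{eK(K-1)p}{2m}\in\Bigl[\frac{(K-1)p}{8},\frac{(K-1)p}{4}\Bigr]
\]
and perform the following three steps.
\begin{enumerate}
\item \emph{The constants $\pm y$.} Since $2y/K\in(p/m)\Z$, the function
\[
f(t)=\min\bigl(K\tri_p(t),\;-K\tri_p(t-2y/K)\bigr)
\]
is the minimum of two functions of stage $j$, and $-f$ is the maximum of
two such functions. The two arguments have average at most $y$, because
$\tri_p$ is $1$-Lipschitz, and both equal $y$ at $t=y/K$. So
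$\Sw^\infty_0f=y$ and $\Iw^\infty_0(-f)=-y$.

\item \emph{A delay.} Write $[g]=\max(-y,\min(g,y))$. The trapezoidal wave
$[K\tri_p]$ starts to rise from $-y$ at time $-y/K$, and it starts to fall
from $y$ half a period later. The operator $\Sw^\infty_{-(K-1)}$ replaces
each falling edge by an edge of slope $-(K-1)$ with the same starting point.
Then $\Iw^\infty_{K-1}$ replaces each rising edge by an edge of slope $K-1$
with the same starting point. Each new edge lasts $2y/(K-1)\le p/2$, so it
is complete when the next edge starts. The zeros are delayed by
$y/(K-1)-y/K=ep/(2m)$. Therefore
\[
\Iw^\infty_{K-1}\,\Sw^\infty_{-(K-1)}\bigl[K\tri_p(t-\theta)\bigr]
=\Bigl[(K-1)\tri_p\Bigl(t-\theta-\frac{ep}{2m}\Bigr)\Bigr].
\]
This gives $g_\theta=[(K-1)\tri_p(t-\theta)]$ for all $\theta$ in
$ep/(2m)+(p/m)\Z$. This set is invariant under shifts by $p/4$.

\item \emph{Doubling the frequency.} With $a=\tri_p(t)$ and
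$b=\tri_p(t+p/4)$, we have
\[
\tri_{p/2}(t)=\max\bigl(\min(a,b),\min(-a,-b)\bigr).
\]
Indeed, both sides have period $p/2$, equal $\min(t,p/4-t)$ on $[0,p/4]$,
and equal $\max(t,-p/4-t)$ on $[-p/4,0]$. Clipping commutes with $\min$,
$\max$ and negation. It leaves $(K-1)\tri_{p/2}$ unchanged, because
$y\ge(K-1)p/8$. Hence
\[
(K-1)\tri_{p/2}(t-\theta)=
\max\bigl(\min(g_\theta,g_{\theta-p/4}),\,
\min(g_{\theta+p/2},g_{\theta+p/4})\bigr).
\]
\end{enumerate}
The two values of $e$ together cover all $\theta\in(p/(2m))\Z$, so we have
obtained stage $j+1$. We used $O(m)$ nodes, and three waiting operators in
sequence, which postpone availability by $9P$.

\emph{The waves.} Stage $h$ has $p=240$ and $K=9$. It contains
$540-9\dist(t-i,240\Z)$ for every $i\in\Z$. For a wave $w_{q,y}$, let
$e=60-y/9\in\{0,\dots,59\}$. We claim that
\[
w_{q,y}(t)=\max_{a\in\{0,120\}}\ \min_{i\in\Z,\ |i|\le e}\
\bigl(540-9\dist(t-q-a-i,240\Z)\bigr).
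\]
Indeed, $\max_{|i|\le e}\dist(x-i,240\Z)$ equals $\dist(x,240\Z)+e$ if this
number is at most $120$, and it exceeds $119$ otherwise. Over the two
choices $x=t-q-a$, its minimum is thus $\dist(t-q,120\Z)+e\le119$. So all
waves are available from $9hP$. Now~\eqref{eq:cut} and its dual give
$\underline w$ and $\overline w$, since $9hP+2P=T-2P$. All the lines
introduced through~\eqref{eq:cut} have constants in $P\Z$, of absolute value
$O(K_0T)$.
\end{proof}

\paragraph{Junctions.}
We store a number as a small vertical offset of a line. A \emph{junction}
takes two crossing lines and emits a line of intermediate slope from their
crossing point. A wave hides whatever the inputs do away from that point.
For $Q=(q,y)$ and $s\in\{-3,1,3\}$, let
\[
J^s_Q(f,g)=
\begin{cases}
\Sw_s\min(f,g,\underline w_{q,\,y+45})&\text{if }s<0,\\[2pt]
\Iw_s\max(f,g,\overline w_{q+60,\,y+495})&\text{if }s>0.
\end{cases}
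\]

\begin{lemma}\label{lem:junction}
Let $q'\equiv q\pmod{120}$ with $[q'-9,q'+9]\subseteq[T-2P,T]$. Suppose
that, for $|\tau|\le9$,
\[
f(q'+\tau)=y+\alpha+a\tau\qquad\text{and}\qquad g(q'+\tau)=y+\beta+b\tau,
\]
where $a>s>b$, $a-b\ge6$ and $|\alpha|,|\beta|\le9$. Then, for all
$\tau\in[3,60]$ with $q'+\tau\le T$,
\[
J^s_Q(f,g)(q'+\tau)=y+\gamma+s\tau,
\qquad\text{where}\quad\gamma=\frac{(s-b)\alpha+(a-s)\beta}{a-b}\,.
\]
\end{lemma}
\begin{proof}
Move the origin to $(q',y)$. Suppose first that $-3\le s\le-1$. Let $\psi$
be the minimum to which $\Sw_s$ is applied, and let
$\Lambda(\tau)=\gamma+s\tau$. We have $|\gamma|\le9$, and
$\psi(\tau)\le45-9\dist(\tau,120\Z)$ everywhere. We claim that
$\psi\le\Lambda$ at all times $\tau\le60$.
\begin{itemize}
\item For $|\tau|\le9$, the line $\Lambda$ is a convex combination of $f$
and $g$.
\item For $9\le|\tau|\le60$, we have
$\psi\le45-9|\tau|\le-9-3|\tau|\le\Lambda$.
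\item For $\tau\le-60$, we have $\psi\le45\le-9+|\tau|\le\Lambda$.
\end{itemize}
The lines $f$, $g$ and $\Lambda$ meet at $\tau_0=(\beta-\alpha)/(a-b)$, which
lies in $[-3,3]$. Their height there is at most $18$, and that of the wave is
at least $45-27=18$. So $\psi(\tau_0)=\Lambda(\tau_0)$, and therefore
$\Sw_s\psi=\Lambda$ on $[\tau_0,60]$.

For $1\le s\le3$, the wave is $-45+9\dist(\tau,120\Z)$ in the new
coordinates. Negating all functions brings us back to the first case.
\end{proof}

\paragraph{Iterating the register map.}
For $Q=(q,y)$, let $\up_Q=\underline w_{q+30,\,y+270}$ and
$\down_Q=\underline w_{q-30,\,y+270}$. On every window $[q'-9,q'+9]$ as in
Lemma~\ref{lem:junction}, they are the lines through $(q',y)$ of slopes $9$
and $-9$. We use the five points of Figure~\ref{fig:round}:
\[
O=(0,0),\quad A=(15,45),\quad B=(30,90),\quad C=(60,-90),\quad D=(75,-45).
\]
To a generator we add the leaf $\Sigma(t)=9(t-T+P)$ and, for each register
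$i$, the following nodes, where $X=(X_1,\dots,X_d)$:
\begin{align*}
A_i&=J_A^{-3}(U_i(X),\down_A),& B_i&=J_B^{-3}(U'_i(X),\down_B),\\
C_i&=J_C^{3}(\up_C,A_i),& D_i&=J_D^{1}(C_i,B_i),\\
O_i&=J_O^{3}(\up_O,D_i),&
O'_i&=J_O^{3}\bigl(\up_{(0,9x^0_i)},\down_{(0,9x^0_i)}\bigr),
\end{align*}
\[
X_i=\max\bigl(\min(O_i,\Sigma),\;\min(O'_i,-\Sigma)\bigr).
\]
Here $-\Sigma$ is another leaf. All new edges have weight $0$, and all the
waves $w_{q,y}$ used have $y\in\{9,18,\dots,540\}$, as required.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=0.075cm,y=0.02cm]
\draw[->,gray] (-5,0)--(138,0) node[right,black] {$t$};
\draw[thick] (0,0)--(30,90)--(75,-45)--(120,0)--(132,36);
\draw[thick] (15,45)--(60,-90)--(75,-45);
\foreach \a/\b in {0/0,15/45,30/90,60/-90,75/-45,120/0}
  \node[circle,fill,inner sep=1.4pt] at (\a,\b) {};
\node[below] at (0,0) {$O$};
\node[left] at (15,45) {$A$};
\node[above] at (30,90) {$B$};
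\node[below] at (60,-90) {$C$};
\node[below right] at (75,-45) {$D$};
\node[below] at (120,0) {$O$};
\node[left] at (44,-48) {\small $u/2$};
\node[right] at (46,48) {\small $u'/2$};
\node[right] at (66,-80) {\small $u/4$};
\node[below right] at (94,-26) {\small $(u+u')/6$};
\node[left] at (128,30) {\small $(u+u')/8$};
\end{tikzpicture}
\caption{One period. Two numbers $u$ and $u'$ arrive as vertical offsets of
the line $OB$. Each later segment is labelled with the offset that it
carries.}
\label{fig:round}
\end{figure}

\begin{lemma}\label{lem:simulate}
Let $j^*=2^{h+1}$. Then $D_1(T)=\frac32\,8^{-j^*}\chi$ and
$D_2(T)=-D_1(T)$.
\end{lemma}
\begin{proof}
Let $q_j=T-P+120(j-1)$, so that $q_{j^*}=T-120$. Let
$\xi^j=9\cdot8^{-j}\Phi^j(x^0)$. The map $\Phi$ is positively homogeneous and
at most doubles the maximum norm. So $\xi^{j+1}=\Phi(\xi^j)/8$, and all
entries of $\xi^j$ lie in $[-9,9]$. We show by induction on
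$j\in\{0,\dots,j^*\}$ that
\begin{equation}\label{eq:inv}
X_i(q_j+\tau)=3\tau+\xi^j_i\qquad\text{for all $i$ and all }\tau\in[6,39].
\end{equation}
For $j=0$, Lemma~\ref{lem:junction} gives
$O'_i(q_0+\tau)=3\tau+9x^0_i\in[9,126]$. At these times $\Sigma\le-729$, so
$X_i=O'_i$, whatever the value of $O_i$.

Assume~\eqref{eq:inv} for $j$, and let $u=U_i(\xi^j)$ and $u'=U'_i(\xi^j)$.
At time $q_j+\tau$ with $\tau\in[6,39]$, we have $U_i(X)=3\tau+u$ and
$U'_i(X)=3\tau+u'$. We apply Lemma~\ref{lem:junction} to the rows of the
following table in turn. Each window lies within the ranges on which its
inputs are already known.
\[
\begin{array}{c|c|c|l|c}
\text{node}&\text{window}&(a,s,b)&\text{value at time }q_j+\tau&
\text{for $\tau$ in}\\\hline
A_i&[6,24]&(3,-3,-9)&90-3\tau+u/2&[18,75]\\
B_i&[21,39]&(3,-3,-9)&180-3\tau+u'/2&[33,90]\\
C_i&[51,69]&(9,3,-3)&3\tau-270+u/4&[63,120]\\
D_i&[66,84]&(3,1,-3)&\tau-120+(u+u')/6&[78,135]\\
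O_i&[111,129]&(9,3,1)&3(\tau-120)+(u+u')/8&[123,180]
\end{array}
\]
If $j<j^*$, the last row says that
$O_i(q_{j+1}+\tau)=3\tau+\xi^{j+1}_i$ for $\tau\in[6,39]$. At these times
$\Sigma\ge9\tau\ge O_i\ge0$, so $X_i=O_i$. This proves~\eqref{eq:inv} for
$j+1$.

For $j=j^*$, the first four rows still hold up to $\tau=120$. They give
$D_i(T)=\Phi_i(\xi^{j^*})/6=\frac32\,8^{-j^*}\Phi^{j^*+1}(x^0)_i$, and we
conclude by Lemma~\ref{lem:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Build the above network on a generator of kind (a) or (b). Its slopes lie in
$[-K,K]$, where $K=h+9$ in case (a) and $K=9$ in case (b). We turn it into an
SPTG in four steps.
\begin{enumerate}
\item Add $K$ to all rates and $H+Kt$ to all leaves, where $H$ is the least
non-negative multiple of $2^h$ that makes all their constants non-negative.
This adds $H+Kt$ to all values, and all slopes now lie in $[0,2K]$.
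\item Give rate $2K$ to the urgent gates of \Min{} and rate $0$ to those of
\Max{}, using Lemma~\ref{lem:slopes}(ii).
\item Replace each leaf $c+st$ by a gate of \Max{} of rate $s$, with an edge
of weight $c$ to the leaf $0$. Its value is $c+st$, because $s\ge0$.
\item Set $\nu=1-t/T$, which multiplies all rates by $T$.
\end{enumerate}
The result is an SPTG of the required form, in which
$\Val(D_1,0)=H+KT+\frac32\,8^{-j^*}\chi$. So $\Val(D_1,0)\le H+KT$ if and
only if $\chi=0$. As EXPTIME is closed under complement, hardness follows.

In case (b), the slopes of the network are among $-9,-3,1,3,9$, so the rates
of the game are among $0,6T,10T,12T,18T$. In case (a), all prices, all rates
and the threshold are multiples of $2^h$ of size $O(h^2)2^h$. After division
by $2^h$, they are integers of size $O(h^2)$.
\end{proof}

\begin{corollary}\label{cor:pseudo}
For every $h\ge1$, there is an acyclic SPTG with $O(h^2)$ locations, and
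with non-negative integer prices and rates of size $O(h^2)$, in which some
value function has at least $2^h$ cutpoints. Moreover, no pseudo-polynomial
algorithm decides the value problem for SPTGs.
\end{corollary}
\begin{proof}
For the first claim, apply the same transformation to a generator of kind (a)
alone. The second follows from Theorem~\ref{thm:lower}(a), since
$\mathrm P\ne\mathrm{EXPTIME}$.
\end{proof}

\section{Beyond the two hard cases}

The proof of Proposition~\ref{prop:waves}(a) spends a new rate on each
doubling of the frequency. An unbounded number of rates is indeed necessary
for hardness in unary, because the pseudo-polynomial bound is true when
their number is fixed (Appendix~\ref{app:few}).

\begin{proposition}\label{prop:few}
Fix $\kappa$. Consider SPTGs in which all numbers are integers written in
unary, and in which the rates and the slopes of the final costs take at most
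$\kappa$ values. Their value functions can be computed in polynomial time.
\end{proposition}

We do not know whether fewer than five rates suffice in
Theorem~\ref{thm:lower}(b).

The two outcomes of our reduction differ by a doubly exponentially small
amount. Resets and a single negative price amplify this difference, so that
approximating the value of a general one-clock PTG is as hard as computing it.

\begin{corollary}
For one-clock PTGs with unary prices and rates, it is EXPTIME-hard to
distinguish $\Val(\ell,0)=0$ from $\Val(\ell,0)=-\infty$.
\end{corollary}
\begin{proof}
In the game of Theorem~\ref{thm:lower}(a), with threshold $c$, we have
$\Val(D_2,0)=c-\eta\chi$ for some $\eta>0$. Add an urgent location $\ell$ of
\Min{}, with a transition of price $0$ to the final location and a transition
of price $-c$ to $D_2$. Redirect all other transitions into the final location
to $\ell$, with a reset. If $\chi=0$, the old values together with
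$X(\ell,0)=0$, and $-\infty$ elsewhere, form a subsolution $X$. As \Min{} can
stop at once, $\Val(\ell,0)=0$. If $\chi=1$, \Min{} can force a return to
$(\ell,0)$ at cost at most $-\eta/2$, as often as she wishes, and then stop.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration. In \emph{ICALP}, 2019.
arXiv:1807.04920.

\bibitem{BLMR06}
P.~Bouyer, K.~G. Larsen, N.~Markey, and J.~I. Rasmussen.
Almost optimal strategies in one clock priced timed games.
In \emph{FSTTCS}, 2006.

\bibitem{BGHLM15}
T.~Brihaye, G.~Geeraerts, A.~Haddad, E.~Lefaucheux, and B.~Monmege.
Simple priced timed games are not that simple. In \emph{FSTTCS}, 2015.
arXiv:1507.03786.

\bibitem{BGHLM22}
T.~Brihaye, G.~Geeraerts, A.~Haddad, E.~Lefaucheux, and B.~Monmege.
One-clock priced timed games with negative weights.
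\emph{Logical Methods in Computer Science}, 18(3):17, 2022.

\bibitem{DQY}
C.~Dang, Q.~Qi, and Y.~Ye.
Computations and complexities of Tarski's fixed points and supermodular
games. arXiv:2005.09836.

\bibitem{EPRY20}
K.~Etessami, C.~Papadimitriou, A.~Rubinstein, and M.~Yannakakis.
Tarski's theorem, supermodular games, and the complexity of equilibria.
In \emph{ITCS}, 2020. arXiv:1909.03210.

\bibitem{FIS20}
J.~Fearnley, R.~Ibsen-Jensen, and R.~Savani.
One-clock priced timed games are PSPACE-hard.
In \emph{LICS}, pages 397--409, 2020.

\bibitem{GOV25}
Q.~Guilmant, J.~Ouaknine, and I.~Vialard.
The value problem for weighted timed games with two clocks is undecidable.
Preprint, 2025.

\bibitem{HIM13}
T.~D. Hansen, R.~Ibsen-Jensen, and P.~B. Miltersen.
A faster algorithm for solving one-clock priced timed games.
In \emph{CONCUR}, 2013. arXiv:1201.3498.

\bibitem{MPR25}
B.~Monmege, J.~Parreaux, and P.-A. Reynier.
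Decidability of one-clock weighted timed games with arbitrary weights.
\emph{Logical Methods in Computer Science}, 21(1):8, 2025.

\bibitem{Rut11}
M.~Rutkowski.
Two-player reachability-price games on single-clock timed automata.
In \emph{QAPL}, 2011.

\end{thebibliography}

\appendix

\section{Properties of the value: proofs of Lemmas~\ref{lem:gfp}
and~\ref{lem:slopes}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:gfp}]
Let $\overline\Val$ and $\underline\Val$ be the upper and lower values.
Suppose that $\B\overline\Val(s)<c$ for a real $c$ and a non-final $s$. Then
some move (if $s$ belongs to \Min{}) or every move (if $s$ belongs to \Max{})
has a cost $c'$ and a target $s'$ with $\overline\Val(s')<c-c'$. From $s'$,
\Min{} has a strategy that guarantees $c-c'$. Hence $\overline\Val(s)\le c$.
This shows that $\overline\Val$ is a subsolution.

Now let $X$ be any subsolution, and let $c<X(s)$ be real. Consider the
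property that the cost so far, plus the value of $X$ at the current
configuration, exceeds $c$. Every move of \Min{} preserves it, and \Max{}
can always choose a move that preserves it. If he does so, the play costs
more than $c$, whether or not it reaches a final location. So
$X\le\underline\Val$.

The greatest fixed point $X$ of $\B$ therefore satisfies
$\overline\Val\le X\le\underline\Val\le\overline\Val$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slopes}]
Let $\mathcal C$ be the class of functions described in (i). It contains the
functions of the leaves. It is closed under adding constants, under finite
maxima and under arbitrary pointwise infima. It is also closed under
$f\mapsto g$, where $g(t)=\inf_{t'\le t}(f(t')+r(t-t'))$ and $r\in[a,b]$.
Indeed, for finite $f$, the function $g(t)-rt$ is the running minimum of
$f(t)-rt$, so its difference quotients lie in $[a-r,0]$. The case of $\sup$
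is symmetric. The greatest solution is reached from $+\infty$ by transfinite
iteration of the equations, with infima at limit stages. So its components
lie in $\mathcal C$, which is (i).

The same argument applies to the modified systems of (ii) and (iii). It thus
suffices to compare the equations on $\mathcal C$, and there they coincide.
For (ii), the optimum is attained at $t'=t$ when the rate is $b$ for \Min{} or
$a$ for \Max{}. For (iii), functions of $\mathcal C$ on $(0,T)$ extend
continuously to $[0,T]$, and allowing $t'=0$ does not change the optimum.
\end{proof}

\section{Almost-optimal strategies: proof of
Proposition~\ref{prop:strat}}\label{app:strat}

At the $i$-th move of the play, \Max{} chooses a move within
$\varepsilon2^{-i}$ of the supremum in $\B\Val$. As in the proof of
Lemma~\ref{lem:gfp}, he loses at most $\varepsilon$ in total.

\Min{} must also reach a final location. The set of configurations from which
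she can force this within $i$ moves is, for each location, a union of regions.
These sets stabilise after polynomially many steps, and they cover
$L\times[0,M_k]$ because the values are finite. So she has an \emph{attractor
strategy} that ends the play within polynomially many moves.

For $\eta\in[0,1]$, add $\eta$ to the price of every transition. Let
$\Val_\eta$ and $F_\eta$ correspond to $\Val$ and $F$ in the new game. On
$L\times[0,M_k]$, the maps $\Val_\eta$ are finite and at least $\Val$. By
Lemmas~\ref{lem:slopes} and~\ref{lem:reduce}, whose proofs allow real prices,
they are Lipschitz on each region, with a constant independent of $\eta$. As
$\eta\to0$, they therefore decrease uniformly to a limit. This limit solves
$X=\B X$, so it is $\Val$.

Call $\eta\in[0,1]$ \emph{bad} if
$\Val_\eta(\ell,0)>\Val(\ell,0)+\varepsilon$ for some $\ell$. Equivalently,
some fixed point $z$ of $F_\eta$ has $z_{\ell,0}>\Val(\ell,0)+\varepsilon$ for
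some $\ell$. Lemma~\ref{lem:cells} holds, with the same proof, when $\eta$ is
treated as one more real variable. So the bad numbers form a finite union of
projections of polyhedra in at most $d+1$ variables, with coefficients of
exponential length. If there are any, their infimum is positive, and it is the
optimum of a linear program over the closure of one of these polyhedra. By
Cramer's rule, it exceeds $2^{-\Gamma}$ for an exponential bound $\Gamma$.

Fix $\eta=2^{-\Gamma}$, which is not bad. Scaled to integer prices, the new
game has an encoding of exponential length, and the same $n$. So
Theorem~\ref{thm:upper} computes $\Val_\eta$ in exponential time.

Let $C$ bound both $|\Val_\eta|$ and the cost of the attractor strategy on
$L\times[0,M_k]$. During the first $\lceil4C/\eta\rceil$ moves, \Min{} plays
within $\eta/2$ of the infimum in the equations of $\Val_\eta$. Then she
switches to the attractor strategy, as in the switching strategies
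of~\cite{BGHLM15}. Consider the cost so far in $\G$ plus the current value of
$\Val_\eta$. Before the switch, each move of either player lowers this sum by
at least $\eta/2$. If the switch happens, the sum has dropped by at least
$2C$, which pays for the rest of the play. In all cases the play costs at
most $\Val_\eta(\ell,0)\le\Val(\ell,0)+\varepsilon$.
\qed

\section{Register maps: proof of Lemma~\ref{lem:reg}}\label{app:reg}

A \emph{straight-line program} is a sequence of commands
$x\leftarrow\max(\mathcal T)$ on integer variables, where $\mathcal T$ is a
non-empty finite set of terms $a_1x_{j_1}+\dots+a_rx_{j_r}+b$ with
$a_i,b\in\{-1,0,1\}$. The \emph{powering problem} takes such a program, an
initial valuation in $\N$, an integer $m$ in binary and two variables $x$ and
$y$. It asks whether $x\ge y$ after $m$ executions of the program. This
problem is EXPTIME-complete~\cite{BKNPS19}. We start from an instance with
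$m\ge1$ and answer $\chi$.

\emph{Removing the constants and the exponent.} Add variables $\mathit{one}$
and $\mathit{first}$, initially $1$, and let all other variables start at
$0$. Constants are obtained from $\mathit{one}$ by doubling and adding. At the
start of the program, add to each original variable its intended initial
value times $\mathit{first}$, again by doubling and adding, and then set
$\mathit{first}$ to $0$. At the end, append
\[
c\leftarrow c+1;\qquad
\mathit{out}\leftarrow
\max\bigl(\mathit{out},\,\min(1-|c-m|,\;x-y+1)\bigr).
\]
Then $\mathit{out}$ is $0$ before the $m$-th execution, and $\chi$ from that
execution on. With auxiliary variables, we may assume that each command
assigns the sum, the maximum or the minimum of two variables, or the negation
of one.

\emph{Removing negation.} Give each variable a twin that holds its opposite
and is updated at the same time, with $\min$ and $\max$ exchanged. A negation
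then becomes a copy from the twin.

\emph{Making the updates parallel.} Let $e$ be the number of commands. The
registers include $e$ copies of all variables and twins, indexed by
$0,\dots,e-1$. The map $\Phi$ computes copy $(i+1)\bmod e$ by applying the
$(i+1)$-th command to copy $i$. In $x^0$, copy $0$ holds the initial valuation
and all other registers are $0$. Every command preserves the zero valuation.
So, after $j$ steps, copy $j\bmod e$ holds the valuation after $j$ commands,
and the other copies are zero.

Add a register $x_1$, updated to the maximum of itself and of $\mathit{out}$
in copy $0$, and a twin $x_2$ of $x_1$. With one more register that is always
$0$, every update has the form $U_i+U'_i$. It remains to take the least $h$
with $2^h>em$.
\qed

\section{A fixed number of rates: proof of
Proposition~\ref{prop:few}}\label{app:few}

We run the sweep of Section~\ref{sec:sweep}, except that we compute $V(0)$ by
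value iteration. This concerns only an untimed game, and takes
pseudo-polynomial time~\cite[Algorithm~1]{BGHLM15}. Each phase takes
polynomially many operations, and adds polynomially many bits to the numbers,
as in Lemma~\ref{lem:cells}. So it suffices to bound the number of phases.

All finite values lie in $[-\Gamma,\Gamma]$ for some $\Gamma$ polynomial in
the input. Let $s_1>\dots>s_\kappa$ be the slopes. Say that two lines are in
the same \emph{class} if they differ by an integer constant. A class is
\emph{used} in a phase if some $Y_v$ follows one of its lines during that
phase. Let $\Lambda_j$ be the set of lines that meet the box
$[0,1]\times[-\Gamma,\Gamma]$, have slope at least $s_j$, and belong to a
class used in some phase. Put $\Lambda_0=\emptyset$. Each class contributes
polynomially many lines.

Say that a node $v$ \emph{drops} from a line at time $\tau$ if $Y_v$ meets the
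line at $\tau$ and continues with a smaller slope. Between two drops from the
same line of $\Lambda_j$, the function $Y_v$ returns to it from below. It does
so along a steeper line, which is in $\Lambda_j$ and meets the first line only
once. So there are at most $N|\Lambda_j|^2$ drops from lines of $\Lambda_j$
altogether.

Suppose that a class of slope $s=s_{j+1}$ is first used, by a node $v$, in the
phase that starts at $\tau>0$. We claim that $v$ drops from a line of
$\Lambda_j$ at time $\tau$. Let $Z$ be the set of nodes $u$ with
$Y_u(\tau)-Y_v(\tau)\in\Z$. It is closed under tight edges. Let $\sigma$ and
$\nxt$ refer to the previous phase.

Assume that $\sigma_u<s$ for all $u\in Z$. By following $\nxt$ from $v$ in
$H_\tau$, \Min{} forces a visit to a leaf (Lemma~\ref{lem:order}). This leaf
is either in $Z$, or it is some $\hat u$ with $u\in Z$ and
$r_u\le\sigma_u$, by~\eqref{eq:label}. In both cases its slope is less than
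$s$. Then $v$ is labelled with a slope less than $s$ in the new phase, a
contradiction.

So some $u\in Z$ has $\sigma_u\ge s$. Equality is impossible, because the
class is new. The line that $u$ followed, translated by the integer
$Y_v(\tau)-Y_u(\tau)$, is thus in $\Lambda_j$, and $v$ drops from it. This
proves the claim.

Counting also the first phase, at most $N(1+|\Lambda_j|^2)$ classes of slope
$s_{j+1}$ are used. Hence $|\Lambda_{j+1}|$ is polynomial in $|\Lambda_j|$ and
in the input. Since $\kappa$ is fixed, $|\Lambda_\kappa|$ is polynomial in the
input. Finally, every phase but the last ends when an edge becomes tight, and
at that time two lines of $\Lambda_\kappa$ cross. So there are at most
$|\Lambda_\kappa|^2+1$ phases.
\qed

\end{document}
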